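\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}
\newtheorem{coro}[satz]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ct}[1]{\textbf{\cite{#1}}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}
{\Large\bf Petty's Projection Inequality beyond Zonoids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} Every convex body of revolution in $\R^n$, $n\ge3$, is shown to generate a sharp isoperimetric inequality of Petty type, and all extremizers are determined. This solves a problem of Haberl and Schuster, who treated zonoids of revolution. It follows that balls maximize the polar volume product of every nontrivial even, continuous, translation invariant and rotation equivariant Minkowski valuation of degree $n-1$. The corresponding Sobolev inequalities for functions of bounded variation are derived. In dimensions four and eight, the isoperimetric inequality is established for arbitrary generating bodies.
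\end{quote}

\section{Introduction}

At fixed volume, ellipsoids have the largest polar projection bodies. This theorem of Petty \ct{Pe} sharpens the isoperimetric inequality and underlies the affine Sobolev inequality of Zhang \ct{Zh} and Wang \ct{Wa}. Ludwig \ct{Lu} proved that, up to a factor, the projection body map is the only continuous, translation invariant Minkowski valuation which is $\mathrm{SL}(n)$ contravariant. If only compatibility with rotations is required, there are many more. Schuster \ct{Sch} showed that the even ones of degree $n-1$ are generated by the origin-symmetric convex bodies of revolution.

Haberl and Schuster \ct{HS} obtained a Petty type inequality when the generating body is a zonoid, and asked whether it holds for every convex body of revolution. Their proof expresses the valuation as a positive average of rotated projection functions and combines Jensen's inequality with Petty's theorem. The later extensions to other degrees by Berg and Schuster \ct{BS} and by Hofst\"atter, Kniefacz, and Schuster \ct{HKS}, the latter based on the theorem of Milman and Yehudayoff \ct{MY}, retain this positivity hypothesis. For a general body of revolution the average is taken against a distribution, and Jensen's inequality is not available. Rotation equivariance alone does not guarantee such an inequality: in degree one the polar volume product can be unbounded \ct{HoS}, or have maximizers other than balls \ct{HKS}.

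In this article we answer the question of Haberl and Schuster affirmatively in all dimensions $n\ge3$. The generating body need not be centrally symmetric. We use Petty's theorem only for the equality case when the generating body is a segment.

The proof follows the mass transport approach to isoperimetry (see \ct{Gr,CNV}), with an additional step. We correlate a Brenier potential with the support function of the generating body in Gauss space. By Price's formula \ct{Pr}, such a correlation is a convex function of the covariance; the same positivity lies behind Hu's correlation inequality for convex functions \ct{Hu}. From it we construct a convex function on the unit ball whose gradient takes values in a generalized centroid body. For $n\ge4$, its Hessian is a doubly stochastic average of the Hessian of the potential, which gives the sharp volume bound. For $n=3$, we restore this balance by a fixed point argument in the spirit of operator scaling \ct{Gu}.

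\section{Statement of principal results}

We work in $\R^n$, $n\ge3$. A convex body is a nonempty compact convex set. We write $|K|$, $h(K,\cdot)$, $S(K,\cdot)$, $w(K)$, and $K^\circ$ for the volume, support function, surface area measure, mean width, and polar of $K$. The closed unit ball is $B$, and $\omega_n=|B|$.

Fix $\bar e\in\Sn$. A \emph{body of revolution} is a convex body $C$, other than a point, that is invariant under the rotations fixing $\bar e$. For $x\ne0$ let $C(x)=|x|\vartheta C$, where $\vartheta\in\mathrm{SO}(n)$ maps $\bar e$ to $x/|x|$, and let $C(0)=\{0\}$.

\medskip
\noindent{\bf Definition} \emph{For a body of revolution $C$ and a convex body $K$, the convex body $\Phi_CK$ is given by}
\[h(\Phi_CK,u)=\int_{\Sn}h(C(u),v)\,dS(K,v),\qquad u\in\Sn.\]

For $C=\frac12[-\bar e,\bar e]$ this is the projection body $\Pi K$. The zonoids of revolution give the operators of \ct{HS}. Cones and double cones are examples not covered there. We write $\Phi_C^\circ K=(\Phi_CK)^\circ$.

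\begin{satz}\label{main}
Let $C$ be a body of revolution. For every convex body $K$ with nonempty interior,
\begin{equation}\label{mainineq}
|\Phi_C^\circ K|\,|K|^{n-1}\le\left(\frac{2}{n\,w(C)}\right)^{n}.
\end{equation}
If $C$ is not a segment, equality holds precisely for Euclidean balls. If $C$ is a segment, it holds precisely for ellipsoids.
\end{satz}

The mean of $h(\Phi_CK,\cdot)$ is $w(C)/2$ times the surface area of $K$. Hence, by Jensen's inequality, each inequality (\ref{mainineq}) implies the isoperimetric inequality.

A map $\Phi$ from convex bodies to convex bodies is a \emph{Minkowski valuation} if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ whenever $K\cup L$ is convex, and it is \emph{even} if $\Phi(-K)=\Phi K$. By Schuster's theorem \ct{Sch}, the valuations in the next statement are exactly the maps $\Phi_C$ with $C=-C$. It is therefore a special case of Theorem \ref{main}.

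\begin{coro}\label{val}
Let $\Phi$ be an even, continuous, translation invariant, and $\mathrm{SO}(n)$ equivariant Minkowski valuation of degree $n-1$ that is not identically $\{0\}$. Among convex bodies with nonempty interior, Euclidean balls maximize $|\Phi^\circ K||K|^{n-1}$. There are no other maximizers unless $\Phi$ is a multiple of $\Pi$.
\end{coro}

For $f\in BV(\R^n)$, let $Df=\sigma_f|Df|$ be the polar decomposition of its gradient. The following is the analytic form in which the problem is posed in \ct{HS}.

\begin{satz}\label{sob}
Let $C$ be a body of revolution. For every nonzero $f\in BV(\R^n)$,
\[\left(\int_{\Sn}\left(\int_{\R^n}h(C(u),\sigma_f)\,d|Df|\right)^{-n}du\right)^{-1/n}
\ge\frac{n^{(n-1)/n}\,w(C)}{2}\,\|f\|_{\frac n{n-1}}.\]
Equality holds precisely for the multiples of characteristic functions of balls if $C$ is not a segment, and of ellipsoids if it is.
\end{satz}

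Taking $f=1_L$ extends Theorem \ref{main}, with its equality cases, to sets of finite perimeter and finite positive volume.

Let $V_1(K,L)=\frac1n\int h(L,v)\,dS(K,v)$, and let $d\vartheta$ be Haar probability measure. For bodies of revolution, (\ref{mainineq}) is equivalent to (\ref{rot}) below. In two dimensions we can dispense with all symmetry.

\begin{satz}\label{div}
Let $n=4$ or $n=8$, and let $C$ be any convex body other than a point. For every convex body $K$ with nonempty interior,
\begin{equation}\label{rot}
\left(\int_{\mathrm{SO}(n)}V_1(K,\vartheta C)^{-n}\,d\vartheta\right)^{-1/n}\ge\omega_n^{1/n}|K|^{(n-1)/n}\,\frac{w(C)}2,
\end{equation}
and equality holds when $K$ is a ball.
\end{satz}

\section{Background material}

For convex geometry we refer to Schneider \ct{Sn}. If $K$ and $L$ have nonempty interior, Minkowski's inequality reads
\begin{equation}\label{mink}
V_1(K,L)\ge|K|^{(n-1)/n}|L|^{1/n},
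\end{equation}
with equality if and only if $K$ and $L$ are homothetic. The case $K=B$ is Urysohn's inequality.

For a body of revolution $C$, put $H(x,v)=h(C(x),v)$. Then
\begin{equation}\label{H}
H(x,v)=\max_{c\in C}\big[(c\cdot\bar e)(x\cdot v)+|c\wedge\bar e|\,|x\wedge v|\big],
\end{equation}
so $H$ is symmetric and sublinear in each variable. Thus $\Phi_CK$ is well defined, and $h(\Phi_CK,x)=nV_1(K,C(x))$. If $K$ has nonempty interior, this is positive for $x\ne0$.

We use the Brenier--McCann theorem \ct{Br,Mc1,Mc2} in the following form. If $p,q\ge0$ have the same finite positive integral, there is a convex function $\varphi$ whose gradient maps $p\,dx$ to $q\,dx$, and
\begin{equation}\label{MA}
p=q(\nabla\varphi)\det\nabla^2\varphi\qquad p\,dx\text{-almost everywhere}.
\end{equation}
Here $\nabla^2\varphi$ is the Aleksandrov Hessian, which is the almost everywhere limit of the Hessians of the mollifications of $\varphi$. If $q=1_M$ for a convex body $M$, one may take $\varphi$ finite on $\R^n$ with $\nabla\varphi\in M$.

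Suppose that $\varphi$ is convex on $B$ and $C^2$ for $0<|z|<1$, and that its gradient extends continuously to $\Sn$. Since $v\cdot\nabla\varphi$ is nondecreasing along lines parallel to $v$, all values of $\nabla\varphi$ lie in $\conv\nabla\varphi(\Sn)$. Hence
\begin{equation}\label{area}
|\conv\nabla\varphi(\Sn)|\ge\int_B\det\nabla^2\varphi\,dz.
\end{equation}

We write $(a\otimes b)x=(b\cdot x)a$, and we order symmetric matrices as quadratic forms. Let $\mathcal M$ be an order preserving linear map from symmetric matrices, or fields of such matrices, to symmetric matrices, with $\mathcal M(I)=I$. For positive definite $S$,
\begin{equation}\label{jensen}
\log\det\mathcal M(S)\ge\tr\mathcal M(\log S)
\end{equation}
whenever both sides are defined. To see this well-known inequality, let $e$ be a unit eigenvector of $\mathcal M(S)$ with eigenvalue $a$. Apply $\mathcal M$ to $\log S\le(\log a-1)I+S/a$, evaluate at $e$, and sum over an eigenbasis.

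Throughout, $G$ and $g$ are independent standard Gaussian vectors, $m=\E|G|$, and $\Theta$ is uniformly distributed on $\Sn$. For a matrix with operator norm $\|A\|\le1$, let $G_A$ be a standard Gaussian vector, jointly Gaussian with $G$, such that $\E[G\otimes G_A]=A$. Let $\varphi$ be smooth with derivatives of polynomial growth, and let $\psi$ be a support function that is smooth away from $0$. Price's theorem \ct{Pr,Vo} states that $\Psi(A)=\E[\varphi(G)\psi(G_A)]$ is smooth for $\|A\|<1$, with first and second derivatives in direction $E$ given by
\begin{equation}\label{price}
\begin{split}
D\Psi(A)[E]&=\E\big[\nabla\varphi(G)\cdot E\nabla\psi(G_A)\big],\\
D^2\Psi(A)[E]&=\E\tr\big[E^T\nabla^2\varphi(G)\,E\,\nabla^2\psi(G_A)\big].
\end{split}
\end{equation}

\section{Auxiliary results}

Let $C$ be a body of revolution with $w(C)=2$, and put $\psi_y=H(y,\cdot)$ for $y\in\Sn$. The normalization means that
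\begin{equation}\label{mean}
\E\,\psi_\Theta(x)=|x|,\qquad x\in\R^n.
\end{equation}
For $c\in\R^n$ define
\[E_y(c)=(c\cdot y)I+c\otimes y-y\otimes c.\]
Then $E_y(c)v=E_y(v)c$ and $E_y(c)y=c$. By (\ref{H}), every $c\in C(y)$ satisfies
\begin{equation}\label{minor}
x\cdot E_y(c)v=(c\cdot y)(x\cdot v)+(c\wedge y)\cdot(x\wedge v)\le H(x,v).
\end{equation}
To an integrable random vector $X$, defined jointly with $\Theta$, we associate the continuous map
\begin{equation}\label{Z}
Z(y)=\E\big[E_y(\nabla\psi_y(\Theta))^TX\big],\qquad y\in\Sn.
\end{equation}
Our aim is to choose $X$ so that $\conv Z(\Sn)$ is large.

The map $Z$ is stable under approximation. If $C_j\to C$, the corresponding vectors $\nabla\psi_y(\Theta)$ converge boundedly and in probability, uniformly in $y$. So $Z_j\to Z$ uniformly if also $X_j\to X$ in $L^1$. The same holds if $X_j\to X$ weak$^*$ in $L^\infty$, because the matrices $E_y(\nabla\psi_y(\Theta))$, $y\in\Sn$, form a compact subset of $L^1$. Every $C$ is a limit of bodies of revolution with the same mean width and with support functions smooth away from $0$. \emph{For the rest of this section, $C$ is smooth in this sense.}

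For $\varphi$ as in (\ref{price}), put
\[\Psi_y(A)=\E[\varphi(G)\psi_y(G_A)],\qquad\tilde\varphi(\rho y)=\Psi_y(\rho I),\qquad0\le\rho\le1.\]
This defines a continuous function $\tilde\varphi$ on $B$. For $U\in\mathrm O(n)$ we have $\Psi_y(AU)=\Psi_{Uy}(A)$. In particular,
\begin{equation}\label{inv}
\tilde\varphi(\rho Uy)=\Psi_y(\rho U),\qquad\text{and}\qquad\Psi_y(AU)=\Psi_y(A)\ \text{ if }Uy=y.
\end{equation}

\begin{lem}\label{deriv}
Let $0<\rho<1$, and let $\pi_{y,v}$ be the orthogonal projection onto $\{y,v\}^\perp$. Then
\begin{align}
\nabla\tilde\varphi(\rho y)&=\E\big[E_y(\nabla\psi_y(G_{\rho I}))^T\nabla\varphi(G)\big],\label{grad}\\
\nabla^2\tilde\varphi(\rho y)(v,v)&=D^2\Psi_y(\rho I)[E_y(v)]+\frac{|v\wedge y|^2}{\rho}\,D\Psi_y(\rho I)[\pi_{y,v}].\label{hess}
\end{align}
The gradient extends continuously to $\Sn$, where it equals (\ref{Z}) with $\Theta=G/|G|$ and $X=\nabla\varphi(G)$.
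\end{lem}

\pf{Proof} Let $A(t)$ act on a plane containing $y$ and $v$ as the orientation preserving similarity that takes $y$ to $\rho y+tv$, and on the orthogonal complement as multiplication by $|\rho y+tv|$. By (\ref{inv}), $\tilde\varphi(\rho y+tv)=\Psi_y(A(t))$. Since $A'(0)=E_y(v)$ and $A''(0)=\rho^{-1}|v\wedge y|^2\pi_{y,v}$, both formulas follow from (\ref{price}). For the last assertion, let $\rho\to1$ in (\ref{grad}). \qed

Define
\begin{equation}\label{sigma}
\sigma(|x|)=n\int_0^1\rho^{n-1}\,\E\,\frac{n-1}{|\rho x+\sqrt{1-\rho^2}\,g|}\,d\rho.
\end{equation}
This function is bounded. It is nonincreasing, because convolutions of radially decreasing functions are radially decreasing. Moreover, $\E\,\sigma(|G|)=(n-1)\E|G|^{-1}=m$.

\begin{lem}\label{high}
If $n\ge4$ and $\varphi$ is convex, then $\tilde\varphi$ is convex and
\[|\conv\nabla\tilde\varphi(\Sn)|^{1/n}\ge\omega_n^{1/n}\,\E\big[\sigma(|G|)\det(\nabla^2\varphi(G))^{1/n}\big].\]
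\end{lem}

\pf{Proof} Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $y^\perp$, and put $J_{jk}=e_j\otimes e_k-e_k\otimes e_j$. By (\ref{inv}), $\Psi_y(\rho\exp(tJ_{jk}))$ is constant in $t$. Differentiating twice gives
\begin{equation}\label{rotid}
D\Psi_y(\rho I)[e_j\otimes e_j+e_k\otimes e_k]=\rho\,D^2\Psi_y(\rho I)[J_{jk}].
\end{equation}
Let $E^\alpha(v)$ range over $E_y(v)$ and the matrices
\[(n-3)^{-1/2}(v_iJ_{jk}+v_jJ_{ki}+v_kJ_{ij}),\qquad1\le i<j<k\le n-1,\]
where $v_i=v\cdot e_i$. The latter are, up to the common factor, the contractions with $v$ of an orthonormal basis of $\Lambda^3y^\perp$. So the sum over $\alpha$ of any quadratic expression in $E^\alpha(v)$ is independent of the basis.

Choose the basis with $v\in\mathrm{span}\{y,e_1\}$. Only the terms with $i=1$ survive, and each of $e_2,\dots,e_{n-1}$ occurs in $n-3$ of the pairs $(j,k)$. Thus (\ref{hess}) and (\ref{rotid}) give
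\[\nabla^2\tilde\varphi(\rho y)(v,v)=\sum_\alpha D^2\Psi_y(\rho I)[E^\alpha(v)].\]
In the same basis, $E_y(v)^TE_y(v)=|v|^2I-|v\wedge y|^2\pi_{y,v}$, and the other matrices contribute $|v\wedge y|^2\pi_{y,v}$ in total. As all of them are normal,
\begin{equation}\label{ds}
\sum_\alpha E^\alpha(v)^TE^\alpha(v)=\sum_\alpha E^\alpha(v)E^\alpha(v)^T=|v|^2I.
\end{equation}

Write $\nabla^2\psi_y(G_{\rho I})=\sum_lb_l\otimes b_l$. Since $E^\alpha(v)b=\pm E^\alpha(b)v$, formula (\ref{price}) yields
\[\nabla^2\tilde\varphi(\rho y)=\E\sum_{l,\alpha}E^\alpha(b_l)^T\,\nabla^2\varphi(G)\,E^\alpha(b_l).\]
Hence $\tilde\varphi$ is convex. By (\ref{ds}), the map $P\mapsto\sum E^\alpha(b_l)^TPE^\alpha(b_l)$ is $\Delta\psi_y(G_{\rho I})$ times a positive map that preserves both the identity and the trace. By (\ref{jensen}), such a map does not decrease determinants. The concavity of $\det^{1/n}$ now gives
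\[\det(\nabla^2\tilde\varphi(\rho y))^{1/n}\ge\E\big[\Delta\psi_y(G_{\rho I})\det(\nabla^2\varphi(G))^{1/n}\big].\]
Average this over $\rho y\in B$. We may take $G_{\rho I}=\rho G+\sqrt{1-\rho^2}\,g$, and by (\ref{mean}) the mean of $\Delta\psi_y(x)$ over $y$ is $(n-1)/|x|$. So the right side averages to $\E[\sigma(|G|)\det(\nabla^2\varphi(G))^{1/n}]$. Conclude with H\"older's inequality and (\ref{area}). \qed

For $n=3$ there is no rotation in $\{y,v\}^\perp$, and a different argument is needed. \emph{Let $n=3$ for the rest of this section.} We first pass from Gauss space to the unit ball. Let $R$ have the distribution of the length of a standard Gaussian vector in $\R^4$. For $\|A\|<1$, define a measure on $\R^3$ with positive semidefinite values by
\[Q_{y,A}(\Omega)=m^{-1}\,\E\big[\nabla^2\psi_y(G_A)\,1_\Omega(G)\big].\]

\begin{lem}\label{ray}
There is a unique positive semidefinite matrix valued measure $Q'_{y,A}$ on $B$ such that
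\[\int p\,dQ_{y,A}=\int\E\,p(Rx)\,dQ'_{y,A}(x)\]
for all Borel functions $p\ge0$. It is weakly continuous in $(y,A)$, and $\int|x|^{-3/2}\,d\tr Q'_{y,A}$ is bounded uniformly. If $A$ has rank at least two, the image of $Q'_{y,A}$ under $x\mapsto|x|$ is absolutely continuous.
\end{lem}

\pf{Proof} Put $\Sigma=(I-AA^T)^{1/2}$, and let $\varrho$, independent of $g$, have density $re^{-r^2/2}$ on $(0,\infty)$. Given $G_A$, the vector $G$ is Gaussian with mean $AG_A$ and covariance $\Sigma^2$. Since $\nabla^2\psi_y$ is homogeneous of degree $-1$, polar coordinates for $G_A$ show that $Q_{y,A}$ is a mixture, with weights $\nabla^2\psi_y(\theta)$, of the laws of
\[Y_\theta=\varrho A\theta+\Sigma g,\qquad\theta\in\mathbb S^2.\]
We show that each $Y_\theta$ has the law of $RV$, with $V\in B$ independent of $R$.

Let $a\ge0$, $b>0$, and $a^2+b^2=1$. Completing the square shows that $a\varrho+bg_1$ has density
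\[e^{-t^2/2}\,\E(at+bg_1)_+=e^{-t^2/2}\big(at_++|t|\,q(t^2)\big),\qquad q(s)=\E(bg_1s^{-1/2}-a)_+.\]
With $\lambda_0=a^2/(2b^2)$, the derivative $q'(s)$ is a negative multiple of $s^{-3/2}e^{-\lambda_0s}$, and $q(\infty)=0$. Hence $q(s)$ is a positive multiple of
\[\int_{\lambda_0}^\infty\lambda^{-1}(\lambda-\lambda_0)^{1/2}e^{-\lambda s}\,d\lambda.\]
The density above is therefore a mixture of the densities of $\varrho$ and of $\pm(1+2\lambda)^{-1/2}\varrho$. In other words, $a\varrho+bg_1$ has the law of $\xi\varrho$, where $\xi\in[-1,1]$ is independent of $\varrho$ and has no atom except possibly at $1$.

Choose coordinates in which $\Sigma^{-1}A\theta=(\kappa,0,0)$ with $\kappa\ge0$, and put $\Lambda=\Sigma\,\mathrm{diag}(\sqrt{1+\kappa^2},1,1)$. Then $Y_\theta$ has the law of $\Lambda(\xi\varrho,g_2,g_3)$, and
\[\Lambda\Lambda^T=I-A(I-\theta\otimes\theta)A^T\le I.\]
We have $(\varrho,g_2,g_3)=R\zeta$, where $\zeta$ is independent of $R$ and has a density on $\mathbb S^2$. So $V=\Lambda\,\mathrm{diag}(\xi,1,1)\zeta$ is as required.

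Given $\xi$, the law of $|V|$ is absolutely continuous unless $\Lambda\,\mathrm{diag}(\xi,1,1)$ is a multiple of an orthogonal matrix. This happens for at most one value of $|\xi|$. If $A$ has rank at least two, it does not happen for $\xi=1$, since $\Lambda\Lambda^T\ne I$ has the eigenvalue $1$.

The moments of $Q'_{y,A}$ are determined by those of $Q_{y,A}$, which gives uniqueness and continuity. Finally, H\"older's inequality bounds $\E[|G|^{-3/2}\Delta\psi_y(G_A)]$ by a constant times $\E|G|^{-5/2}<\infty$. This gives the uniform bound. \qed

Fix $0<\varepsilon<1$. Let $\eta$ consist of three coordinates of a uniform point of $\mathbb S^3$. Let $\mathcal K$ be the Markov operator on measures on $B$ that sends the point mass at $x$ to
\[(1-\varepsilon)\,\mathrm{Law}\big((I-x\otimes x)^{1/2}\eta\big)+\varepsilon\,\omega_3^{-1}dz.\]
It is weakly continuous. For $\varphi\in C^2(B)$, let $Z_\varphi$ denote (\ref{Z}) with $X=\nabla\varphi(\Theta)$.

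\begin{lem}\label{op}
For $0<|z|<1$ there are order preserving linear maps $\cL_z$, given by integration against measures, from symmetric matrix fields on $B$ to symmetric matrices. They are $\mathrm O(3)$ equivariant and have the following properties.
\begin{enumerate}
\item[(i)] If $P\ge0$, then $\cL_zP\ge\frac{\varepsilon}{4\pi}(\int_B\tr P)I$. If $P$ is continuous, then $\cL_zP$ is bounded and continuous in $z$. The measure $\nu_z(\Omega)=\tr\cL_z(1_\Omega I)$ has an absolutely continuous image under $x\mapsto|x|$, and $\nu_z(rB)\le cr^{3/2}$ with $c$ independent of $z$.
\item[(ii)] For $\varphi\in C^2(B)$ there is $T\varphi\in C^2(B)$ with $\nabla^2T\varphi(z)=\cL_z\nabla^2\varphi$ and
\[\nabla T\varphi(y)=(1-\varepsilon)Z_\varphi(y)+\varepsilon\,\E[\Theta\cdot\nabla\varphi(\Theta)]\,y,\qquad y\in\mathbb S^2.\]
Moreover, $\int_{\mathbb S^2}\partial_rT\varphi=\int_{\mathbb S^2}\partial_r\varphi$.
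\item[(iii)] If $\varphi$ is radial, then so is $T\varphi$, and $\Delta T\varphi\,dz=\mathcal K(\Delta\varphi\,dx)$.
\end{enumerate}
\end{lem}

\pf{Proof} We construct $\cL_z$ and $T$ for $\varepsilon=0$. The general case is obtained by taking $1-\varepsilon$ times these maps and adding $\frac\varepsilon{4\pi}(\int_B\tr P)I$ and $\frac\varepsilon{8\pi}(\int_B\Delta\varphi)|z|^2$, respectively.

Let $z=\rho y$, let $e\perp y$ be a unit vector, and put $A_t=\rho(I-(1-t)e\otimes e)$. By (\ref{inv}), $\Psi_y(A_t)$ is even in $t$. Hence, by (\ref{price}),
\begin{equation}\label{s}
\frac1{m\rho}D\Psi_y(\rho I)[e\otimes e]=\int\partial_e^2\varphi\,ds_z,\qquad s_z=\int_0^1Q_{y,A_t}(e,e)\,dt.
\end{equation}
The measure $s_z$ does not depend on $e$. Indeed, conditioning on $G$ in (\ref{price}) shows that the left side of (\ref{s}) equals
\[\int\partial_e\varphi(x)\,(x\cdot e)\,k(x\cdot y,|x\wedge y|)\,dx,\]
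with a rapidly decaying function $k$ independent of $e$. Integration by parts shows that the density $\int_{|x\wedge y|}^\infty k(x\cdot y,r)\,r\,dr$ satisfies (\ref{s}) as well, and a finite measure is determined by its integrals of the functions $\partial_e^2\varphi$.

By the uniqueness in Lemma \ref{ray}, $s'_z=\int_0^1Q'_{y,A_t}(e,e)\,dt$ is also independent of $e$. Define
\[(\cL_zP)(v,v)=\int_B\tr\big[E_y(v)^TP\,E_y(v)\,dQ'_{y,\rho I}\big]+\int_BP(y\times v,y\times v)\,ds'_z.\]
Positivity and equivariance are clear, and (i) follows from Lemma \ref{ray}.

Let $\varphi$ be a homogeneous polynomial of degree $d\ge1$. Then $\tilde\varphi$ is a polynomial. To see this, expand
\[\tilde\varphi(\rho y)=\sum_{j\le d}\frac{\rho^j}{j!}\,\big\langle\E\nabla^j\varphi(G),\E\nabla^j\psi_y(G)\big\rangle\]
by Mehler's formula, and note that the invariant tensor $\E\nabla^j\psi_y(G)$ is a combination of the symmetrizations of $y^{\otimes(j-2i)}\otimes I^{\otimes i}$. By Lemma \ref{deriv}, (\ref{s}), and homogeneity,
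\[\nabla^2\tilde\varphi(z)=m\,\E R^{d-2}\;\cL_z\nabla^2\varphi,\qquad\nabla\tilde\varphi(y)=\E|G|^{d-1}\,Z_\varphi(y).\]
The two constants agree. So $T\varphi=\tilde\varphi/\E|G|^{d-1}$ satisfies the first two identities in (ii). By linearity and $C^2$ approximation, $T$ extends to $C^2(B)$ modulo constants. The last identity in (ii) follows by averaging $y\cdot Z_\varphi(y)=\E[\nabla\varphi(\Theta)\cdot\nabla\psi_y(\Theta)]$ over $y$ and using (\ref{mean}).

For a radial polynomial $\varphi$, the function $\tilde\varphi$ is radial, and by (\ref{mean}) it does not depend on $C$. We may thus compute it with $\psi_y(x)=2|x\cdot y|$. Then $\tilde\varphi(z)=2\,\E[\varphi(G)|\gamma|]$, where $\gamma$ is a standard normal variable, jointly Gaussian with $G$, with $\E[\gamma G]=z$. Price's formula, in its distributional form \ct{Vo}, gives
\[\nabla^2\tilde\varphi(z)=m\,\E\,\nabla^2\varphi\big((I-z\otimes z)^{1/2}G\big).\]
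Since $G$ has the law of $R\eta$, we obtain $\Delta T\varphi(z)=\E\,\Delta\varphi((I-z\otimes z)^{1/2}\eta)$. The vector $(I-z\otimes z)^{1/2}\eta$ has density
\[\pi^{-2}\big((1-|x|^2)(1-|z|^2)-(x\cdot z)^2\big)_+^{-1/2}\]
at $x$. This kernel is symmetric in $x$ and $z$, which proves (iii). \qed

Define the adjoint $\cL^*$ on matrix valued measures $N$ carried by $\{0<|z|<1\}$ by
\[\int\tr(P\,d\cL^*N)=\int\tr(\cL_zP\,dN(z)).\]
We identify absolutely continuous measures with their densities, and write $\cof P=(\det P)P^{-1}$. The next lemma replaces (\ref{ds}).

\begin{lem}\label{fix}
There are integrable fields $P_0$ and $P_1$ on $B$, positive definite almost everywhere, such that
\[\cL P_0=P_1,\qquad\cL^*(\cof P_1)=\cof P_0,\qquad\int_B\det P_0=\int_B\det P_1=\omega_3.\]
Moreover, $\cL^*I$ is absolutely continuous, and $\int_B\tr(\nabla^2\varphi\,\cof P_0)=\int_{\mathbb S^2}\partial_r\varphi$ for $\varphi\in C^2(B)$.
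\end{lem}

\pf{Proof} Let $\mathcal U$ be the set of distribution functions of probability measures on $[0,1]$. It is convex and compact in the weak topology. For $u\in\mathcal U$, define measures on $B$, in polar coordinates $x=r\theta$, by
\begin{align*}
P_u&=\big[\theta\otimes\theta\;r^2\,du(r)+(I-\theta\otimes\theta)\,r\,u(r)\,dr\big]\,d\theta,\\
N_u&=\big[\theta\otimes\theta\;u(r)\,dr+\tfrac12(I-\theta\otimes\theta)\,r\,du(r)\big]\,d\theta.
\end{align*}
We have $\tr P_u(rB)=4\pi r^2u(r)$ and $\tr N_u(rB)=4\pi ru(r)$. So $u\mapsto\tr P_u$ and $u\mapsto N_u$ are homeomorphisms onto their images. Averaging $\varphi$ over rotations and integrating by parts gives
\begin{equation}\label{flux}
\int\tr(\nabla^2\varphi\,dN_u)=\int_{\mathbb S^2}\partial_r\varphi,\qquad\varphi\in C^2(B).
\end{equation}
Call $u$ \emph{regular} if it is absolutely continuous and $u(0)=0$. In that case $P_u$ is the Hessian of $\varphi_u(x)=\int_0^{|x|}u$, and $\cof P_u=N_{u^2}$ and $\int_B\det P_u=\omega_3$.

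We first define a map $u\mapsto\tilde u$. If $\varphi_u\in C^2(B)$, then Lemma \ref{op} shows that $\cL P_u=P_{\tilde u}$ for some $\tilde u\in\mathcal U$, and
\begin{equation}\label{K}
\tr P_{\tilde u}=\mathcal K\tr P_u.
\end{equation}
Such $u$ are dense in $\mathcal U$. Thus (\ref{K}) defines a continuous map of $\mathcal U$ into itself. As $|\eta|<1$ almost surely, $\tilde u$ has no jump at $1$.

If $u$ is regular, so is $\tilde u$. Indeed, $\mathcal K$ preserves absolute continuity. The probability that $|(I-x\otimes x)^{1/2}\eta|\le r$ is at most $r^2$, since two coordinates of $\eta$ are uniform on a disc, and it is $O(r^3)$ for each $|x|<1$. Hence $\tr P_{\tilde u}(rB)=o(r^2)$ by dominated convergence, that is, $\tilde u(0)=0$.

Next let $v\in\mathcal U$ have no jump at $1$. By Lemma \ref{op}(i) and equivariance, $\cL^*N_v$ has a density of the form
\[a(r)\,\theta\otimes\theta+b(r)(I-\theta\otimes\theta),\qquad a,b\ge0.\]
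By Lemma \ref{op}(ii), it satisfies (\ref{flux}) in place of $N_u$. Testing with radial functions shows that $v^*=r^2a$ satisfies $(v^*)'=2rb$ and $v^*(1)=1$. Thus $\cL^*N_v=N_{v^*}$. The bound $\nu_z(rB)\le cr^{3/2}$ gives $v^*(r)=O(\sqrt r)$, so $v^*$ is regular. Since $N_v$ charges neither $0$ nor $\mathbb S^2$, Lemma \ref{op}(i) also shows that $v\mapsto v^*$ is continuous on this class. Taking $v=r^2$, we see that $\cL^*I=N_{v_0}$ with $v_0$ regular.

By the Schauder--Tychonoff theorem, the map $u\mapsto((\tilde u^2)^*)^{1/2}$ has a fixed point $u\in\mathcal U$. Both $u$ and $\tilde u$ are regular. Put $P_0=P_u$ and $P_1=P_{\tilde u}$. The fixed point equation says that $\cL^*(\cof P_1)=\cof P_0$.

To verify $\cL P_0=P_1$, choose $u_j\in\mathcal U$ with $\varphi_{u_j}\in C^2(B)$ and $u_j\to u$ in $W^{1,1}$. Using the matrix absolute value,
\[\int_B\tr\cL_z|P_{u_j}-P_u|\,dz=4\pi\int_0^1\big(v_0|u_j'-u'|+v_0'|u_j-u|\big)\,dr\to0.\]
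So $\cL P_{u_j}\to\cL P_0$ in $L^1$, while $\cL P_{u_j}=P_{\tilde u_j}\to P_1$ weakly. Finally, Lemma \ref{op}(i) gives $P_1\ge\varepsilon I$ and $\cof P_0\ge\varepsilon I$. \qed

\section{Proof of the main results}

The following proposition is the core of the proof. Here $C$ is no longer assumed smooth.

\begin{prop}\label{core}
Let $C$ be a body of revolution with $w(C)=2$. Let $M$ be a convex body containing the origin in its interior, with $|M|=\omega_n$ and gauge function $F$. There is a pair $(\Theta,X)$ such that the map (\ref{Z}) satisfies
\[\E F(X)\le1,\qquad|\conv Z(\Sn)|\ge\omega_n.\]
For $n\ge4$ one may take $\Theta=G/|G|$ and $X=\nabla\varphi(G)/m$, with $\varphi$ convex and $X\ne0$ almost surely. For $n=3$ one may take $X$ to be a function of $\Theta$ with values in $M$.
\end{prop}

\pf{Proof for $n\ge4$} The densities $e^{-|x|^2/2}$ and $e^{-F(x)^2/2}$ have the same integral. Let $\nabla\varphi$ be the Brenier map from the first to the second. Then $F(\nabla\varphi(G))$ has the law of $|G|$. Hence $\E F(X)=1$ and $X\ne0$ almost surely. By (\ref{MA}),
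\[\det(\nabla^2\varphi(G))^{1/n}=\exp\frac{F(\nabla\varphi(G))^2-|G|^2}{2n}\ge1+\frac{F(\nabla\varphi(G))^2-|G|^2}{2n}.\]
Since $\sigma$ is nonincreasing, the Hardy--Littlewood rearrangement inequality gives $\E[\sigma(|G|)F(\nabla\varphi(G))^2]\ge\E[\sigma(|G|)|G|^2]$. Therefore
\begin{equation}\label{entropy}
\E\big[\sigma(|G|)\det(\nabla^2\varphi(G))^{1/n}\big]\ge\E\,\sigma(|G|)=m.
\end{equation}
Taking the infimal convolution of $\varphi$ with $j|\cdot|$ and mollifying, we obtain smooth convex Lipschitz functions $\varphi_j$ with $\nabla\varphi_j(G)\to\nabla\varphi(G)$ in $L^1$ and $\nabla^2\varphi_j\to\nabla^2\varphi$ almost everywhere. Apply Lemmas \ref{deriv} and \ref{high} to $\varphi_j$ and smooth $C_j\to C$. Fatou's lemma, (\ref{entropy}), and the stability of (\ref{Z}) give the claim.

\pf{Proof for $n=3$} First let $C$ be smooth, fix $\varepsilon$, and take $P_0$ and $P_1$ from Lemma \ref{fix}. Let $\nabla\varphi$ be the Brenier map from $1_B\det P_0\,dx$ to $1_M\,dx$, and let $\varphi_j$ be mollifications of $\varphi$. Then $\nabla\varphi_j\in M$ everywhere. Put
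\[P=\nabla^2\varphi,\qquad S=P_0^{-1/2}PP_0^{-1/2}.\]
By (\ref{MA}), $\det S=1$ almost everywhere in $B$, and so $\|\log S\|\le2\tr S$. Lemma \ref{fix} and Fatou's lemma give
\[\int_B\det P_0\,\tr S=\int_B\tr(P\cof P_0)\le\liminf_j\int_{\mathbb S^2}\partial_r\varphi_j<\infty.\]
This justifies the integrations below. Since $\cL^*I$ is absolutely continuous, a given null set of points $x$ does not affect $\cL_z$ for almost every $z$.

For almost every $z$, the map
\[\mathcal M_z(W)=P_1(z)^{-1/2}\,\cL_z\big(P_0^{1/2}WP_0^{1/2}\big)\,P_1(z)^{-1/2}\]
preserves order and the identity. Apply (\ref{jensen}), multiply by $\det P_1(z)$, and integrate. By Lemma \ref{fix},
\begin{align*}
\int_B\det P_1\,\log\frac{\det\cL P}{\det P_1}
&\ge\int_B\tr\big[\cof P_1\;\cL\big(P_0^{1/2}(\log S)P_0^{1/2}\big)\big]\\
&=\int_B\det P_0\,\tr\log S=0.
\end{align*}
Since $\log t\le t-1$, it follows that $\int_B\det\cL P\ge\omega_3$.

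For $0<\lambda<1$, the sets $\Omega_j=\{\nabla^2\varphi_i\ge\lambda P\text{ for all }i\ge j\}$ increase to almost all of $B$, and
\[\nabla^2T\varphi_j=\cL\nabla^2\varphi_j\ge\lambda\,\cL(1_{\Omega_j}P).\]
By (\ref{area}) and monotone convergence, $|\conv\nabla T\varphi_j(\mathbb S^2)|\ge\omega_3-\varepsilon$ for large $j$. By Lemma \ref{op}(ii), $\nabla T\varphi_j=Z_{\varphi_j}+O(\varepsilon)$ on $\mathbb S^2$, with a constant depending only on the circumradii of $C$ and $M$.

For general $C$, carry this out for a sequence $\varepsilon\to0$ and smooth bodies converging to $C$. Let $X$ be a weak$^*$ limit point of the resulting vectors $\nabla\varphi_j(\Theta)$. As $M$ is convex, $X\in M$. The stability of (\ref{Z}) completes the proof. \qed

\pf{Proof of Theorem \ref{main}} Scale $C$ and $K$ so that $w(C)=2$ and $M=\Phi_C^\circ K$ has volume $\omega_n$. The gauge of $M$ is $F=h(\Phi_CK,\cdot)$. Take $(\Theta,X)$ from Proposition \ref{core}, and define the convex body $L$ by
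\[h(L,v)=\E\,H(X,v).\]
By (\ref{minor}), $Z(\Sn)\subseteq L$, so $|L|\ge\omega_n$. Fubini's theorem and (\ref{mink}) give
\begin{equation}\label{chain}
1\ge\E F(X)=nV_1(K,L)\ge n|K|^{(n-1)/n}|L|^{1/n}\ge n|K|^{(n-1)/n}\omega_n^{1/n}.
\end{equation}
This is (\ref{mainineq}). Balls give equality by direct computation. If $C$ is a segment, the equality case is Petty's \ct{Pe}.

Suppose that $C$ is not a segment and that equality holds throughout (\ref{chain}). Then $K$ is homothetic to $L$, and $L=\conv Z(\Sn)$ has volume $\omega_n$. Also $X\ne0$ almost surely; for $n=3$ this holds because $F(X)\le1$ and $\E F(X)=1$. We must show that $L$ is a ball.

By symmetry, $\nabla\psi_y(\theta)\wedge y=\kappa\,\theta\wedge y$ for a scalar $\kappa$, and
\[\psi_y(\theta)=(\nabla\psi_y(\theta)\cdot y)(\theta\cdot y)+\kappa\,|\theta\wedge y|^2.\]
As $C$ is not a segment, $\psi_y$ is a positive constant on $\Sn\cap y^\perp$. So there is $\delta>0$ such that $\kappa>0$ whenever $|\theta\cdot y|<\delta$.

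For all but countably many $v\in\Sn$, we have $X\wedge v\ne0$ almost surely. Given such a $v$, choose $y$ with $Z(y)\cdot v=h(L,v)$. Then equality holds almost surely in (\ref{minor}) with $x=X$ and $c=\nabla\psi_y(\Theta)$. By the equality case of the Cauchy--Schwarz inequality,
\begin{equation}\label{wedge}
X\wedge v\ \text{ is a positive multiple of }\ \Theta\wedge y\quad\text{almost surely on }\{|\Theta\cdot y|<\delta\}.
\end{equation}
In particular, $v\in\mathrm{span}\{\Theta,y\}$ with positive probability. Since $n\ge3$, this forces $y=\pm v$. Thus $X\in\mathrm{span}\{\Theta,v\}$ almost surely on $\{|\Theta\cdot v|<\delta\}$. By Fubini's theorem, almost surely this inclusion holds for almost every $v$ with $|\Theta\cdot v|<\delta$. Hence $X$ is parallel to $\Theta$.

For $n\ge4$, it follows that the convex function $\varphi$ is radial. So the law of $X$ is rotation invariant, and $L$ is a ball.

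For $n=3$, (\ref{wedge}) shows that the sign of $X\cdot\Theta$ is almost surely constant on each of the bands $\{|\Theta\cdot v|<\delta\}$. Any two bands overlap in positive measure, so the sign is constant altogether. Thus $X/|X|$ is uniformly distributed. Since $F(X)=1$,
\[\tfrac12w(L)=\E|X|=\E F(\Theta)^{-1}\le\big(\E F(\Theta)^{-3}\big)^{1/3}=(|M|/\omega_3)^{1/3}=1.\]
As $|L|=\omega_3$, equality holds in Urysohn's inequality, and $L$ is a ball. \qed

\pf{Proof of Theorem \ref{div}} Identify $\R^n$ with the quaternions or the octonions, so that $|xc|=|x||c|$ and $(xc)\cdot z=x\cdot(z\bar c)=c\cdot(\bar xz)$. We may assume that $w(C)=2$ and that $\psi=h(C,\cdot)$ is smooth away from $0$. The function
\[F(x)=nV_1(K,xC)=\int_{\Sn}\psi(\bar xv)\,dS(K,v)\]
is the gauge of a convex body $M$. Scale $K$ so that $|M|=\omega_n$.

For $\varphi$ smooth, convex, and Lipschitz, put $\tilde\varphi(z)=\E[\varphi(G)\psi(G_{A(z)})]$, where $A(z)c=z\bar c$. The map $A$ is linear and $\|A(z)\|=|z|$. By (\ref{price}),
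\[\nabla\tilde\varphi(z)=\E\big[\nabla\varphi(G)\,\nabla\psi(G_{A(z)})\big],\]
with the product taken in the algebra. This vector lies in the convex body $L_\varphi$ with support function $\E\,h(\nabla\varphi(G)C,\cdot)$. If $\nabla^2\psi(G_{A(z)})=\sum_lb_l\otimes b_l$, then
\[\nabla^2\tilde\varphi(z)(v,v)=\E\sum_l\nabla^2\varphi(G)(v\bar b_l,v\bar b_l).\]
Right multiplication by $\bar b_l$ is $|b_l|$ times an orthogonal map. Hence
\[\det(\nabla^2\tilde\varphi(z))^{1/n}\ge\E\big[\Delta\psi(G_{A(z)})\det(\nabla^2\varphi(G))^{1/n}\big].\]
We may take $G_{A(z)}=\bar Gz+\sqrt{1-|z|^2}\,g$. As $z$ ranges over a sphere, $\bar Gz$ is uniformly distributed on a sphere, so averaging over $B$ again produces the weight (\ref{sigma}).

For the Brenier potential $\varphi$ of (\ref{entropy}), the approximation used there now gives $|L_\varphi|\ge m^n\omega_n$, while $nV_1(K,L_\varphi)=\E F(\nabla\varphi(G))=m$. By (\ref{mink}), and after undoing the scaling of $K$,
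\[\E\,V_1(K,\Theta C)^{-n}\le\omega_n^{-1}|K|^{1-n}.\]
Left multiplications by unit elements belong to $\mathrm{SO}(n)$. Replacing $C$ by $\vartheta C$ and integrating over $\vartheta$ gives (\ref{rot}). Equality for balls follows from $V_1(B,C)=\omega_nw(C)/2$. \qed

\section{Applications to Sobolev inequalities}

We deduce Theorem \ref{sob} by the convexification method of Lutwak, Yang, and Zhang \ct{LYZ} and Wang \ct{Wa}, as was done for zonoids in \ct{HS}. We use the anisotropic Sobolev inequality
\begin{equation}\label{gromov}
\int_{\R^n}h(K,-\sigma_f)\,d|Df|\ge n|K|^{1/n}\|f\|_{\frac n{n-1}},
\end{equation}
valid for $f\in BV(\R^n)$ and every convex body $K$ with nonempty interior. It follows from the Wulff inequality (see \ct{Gr,FMP}) and the coarea formula, applied to $f_+$ and $f_-$. If $K$ is a ball, equality holds only for multiples of characteristic functions of balls.

\pf{Proof of Theorem \ref{sob}} The image of $|Df|$ under $-\sigma_f$ is a measure on $\Sn$ with centroid at the origin, since $Df(\R^n)=0$. It is not concentrated on a great subsphere, since a nonzero integrable function cannot be constant in a direction. By Minkowski's existence theorem, it equals $S(K,\cdot)$ for a convex body $K$ with nonempty interior. For this body the left side of (\ref{gromov}) is $n|K|$, so
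\[|K|^{(n-1)/n}\ge\|f\|_{\frac n{n-1}}.\]
As $H(u,-v)=H(-u,v)$, the left side in Theorem \ref{sob} equals $(n|\Phi_C^\circ K|)^{-1/n}$. Theorem \ref{main} now gives the inequality.

If equality holds and $C$ is not a segment, then $K$ is a ball and equality holds in (\ref{gromov}). Hence $f$ is a multiple of the characteristic function of a ball. Conversely, these functions give equality. For a segment, the equality case is due to Wang \ct{Wa}. \qed

For zonoids with $\Phi_CB=\Pi B$, Haberl and Schuster also proved that $|\Phi_C^\circ K|\le|\Pi^\circ K|$, so that Petty's inequality is the strongest in their family. This comparison fails for every body of revolution $C$ without a center of symmetry. In that case $h(C,\cdot)$ has a nonzero spherical harmonic component $Y$ of odd degree at least three. For small $t>0$, choose $K$ with $dS(K,u)=(1+tY(u))\,du$. By the Funk--Hecke theorem, $h(\Pi K,\cdot)$ is constant, whereas $h(\Phi_CK,\cdot)$ is nonconstant with the same mean. Jensen's inequality then gives $|\Phi_C^\circ K|>|\Pi^\circ K|$.

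We close with the questions that remain. We do not know whether this comparison holds for all centrally symmetric $C$, and we have not treated the $L_p$ analogues of Theorem \ref{main}. A Minkowski valuation of degree $n-1$ that is not even need not be generated by a convex body, and such valuations are outside our argument. Finally, we expect (\ref{rot}) to hold for arbitrary convex bodies $C$ in every dimension. For $n\ge3$ other than $4$ and $8$, we have proved it only for bodies of revolution.

\end{document}
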